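\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.8cm,right=2.8cm,top=2.9cm,bottom=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Lp}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wz}{\widetilde W^{s,p}_0}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Energy quantization in Sobolev-Slobodeckij spaces]{Energy quantization for the Moser-Trudinger functional in fractional Sobolev-Slobodeckij spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the loss of compactness for critical points of the Moser-Trudinger functional in $\Wz(\Omega)$, $sp=N$. Suppose that $2\le p<2N+2$; for $N\ge2$ this range contains every $s\in[\frac12,1)$. We prove that a bounded sequence of nonnegative critical points loses, in the weak limit, an amount of energy which is an integer multiple of $(\alpha^*_{s,N})^{p-1}$, where $\alpha^*_{s,N}$ is the exponent of Parini and Ruf. The proof rests on a theorem of Chen-Li type for the equation $(-\Delta_p)^su=e^u$ in $\R^N$: all solutions with finite mass are radial, and they have the same explicit mass. For solutions of locally bounded variation the latter result holds for every $p\ge2$.
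\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded open subset of $\R^N$ with Lipschitz boundary. For $N\ge2$, the theorems of Trudinger \cite{Tr} and Moser \cite{Mo} say that $\int_\Omega\exp(\alpha|u|^{N/(N-1)})$ is bounded on the unit ball of $W^{1,N}_0(\Omega)$ precisely when $\alpha\le N(N\omega_N)^{1/(N-1)}$, where $\omega_N$ is the volume of the unit ball. The optimal exponent also governs critical points of higher energy. In the plane it equals $4\pi$, and Druet \cite{Dr}, following Adimurthi and Struwe \cite{AS}, proved that a bounded sequence of positive solutions of $-\Delta u=\lambda ue^{u^2}$ loses an integer multiple of $4\pi$ in the weak limit. Results of this kind are the basis of the existence theory beyond the critical exponent \cite{DMMT}, and they are known for polyharmonic operators too \cite{MS}. Druet's proof relies on the classification by Chen and Li \cite{CL} of the solutions of $-\Delta u=e^u$ with finite mass. That classification was extended to the $N$-Laplacian by Esposito \cite{Es}; for the half-Laplacian on the line see \cite{DMR}.

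Now let $s\in(0,1)$, $sp=N$ and $q=\frac N{N-s}=\frac p{p-1}$. Denote by $\Wz(\Omega)$ the completion of $C_c^\infty(\Omega)$ with respect to the Gagliardo seminorm
\[
[u]=\left(\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{2N}}\,dx\,dy\right)^{1/p}.
\]
Parini and Ruf \cite{PR}, and Iula \cite{Iu} for $N=1$, showed that $\int_\Omega\exp(\alpha|u|^q)$ is bounded on the unit ball of this space for small $\alpha$, and unbounded when $\alpha$ exceeds
\[
\alpha^*_{s,N}=N\gamma^{\frac1{p-1}},\qquad
\gamma=\frac{2(N\omega_N)^2\,\Gamma(p+1)}{N!}\sum_{k=0}^\infty\frac{(N+k-1)!}{k!\,(N+2k)^p}.
\]
Le and Wei \cite{LW} have recently proved that the inequality holds at $\alpha=\alpha^*_{s,N}$. They also obtained a concentration-compactness principle, and extremals on balls for $s$ close to $1$. These results locate the first level at which compactness can fail. The purpose of this paper is to determine what can be lost at every higher level.

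If $v\ge0$ is a critical point of $\int_\Omega\exp(\alpha|v|^q)$ under the constraint $[v]=1$, then $u=\alpha^{1/q}v$ has energy $[u]^p=\alpha^{p-1}$ and solves
\begin{equation}\label{MT}
(-\Delta_p)^su=\lambda u^{q-1}e^{u^q}\quad\text{in }\Omega,\qquad u\in\Wz(\Omega),\quad u\ge0,
\end{equation}
for some $\lambda>0$. Here $(-\Delta_p)^s$ is the first variation of $\frac1p[\,\cdot\,]^p$. For the linear operator $(-\Delta)^{N/2}$ with $N$ odd, which agrees with ours up to a constant when $N=1$ and $p=2$, Maalaoui, Martinazzi and Schikorra \cite{MMS} identified the first bubble. They expected quantization to hold, and pointed out that the ODE methods of the local theory are not available. For $p\ne2$ there is in addition no representation formula, and no explicit bubble is known. Our main result is the following.

\begin{thm}\label{main}
Let $s\in(0,1)$, $sp=N$ and $2\le p<2N+2$. Let $u_n$ solve \eqref{MT} with $\lambda=\lambda_n>0$, and suppose that $\lambda_n$ and $[u_n]$ are bounded. Then, along a subsequence, $\lambda_n\to\lambda_\infty$, the functions $u_n$ converge weakly to a solution $u_\infty$ of \eqref{MT} with $\lambda=\lambda_\infty$, and there is an integer $\ell\ge0$ such that
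\[
\lim_{n\to\infty}[u_n]^p=[u_\infty]^p+\ell\,(\alpha^*_{s,N})^{p-1}.
\]
\end{thm}

For $N\ge2$ the restriction on $p$ reads $s>\frac N{2N+2}$. The integer $\ell$ counts the bubbles, which are solutions of the Liouville equation
\begin{equation}\label{Liou}
(-\Delta_p)^su=e^u\quad\text{in }\R^N,\qquad\int_{\R^N}e^u<+\infty.
\end{equation}
Our second result describes them.

\begin{thm}\label{class}
Let $s\in(0,1)$, $sp=N$ and $p\ge2$. Problem \eqref{Liou} has a radially nonincreasing solution. Let $u$ be any weak solution, and if $p\ge2N+2$ assume that $u\in BV_\loc(\R^N)$. Then $u$ is radially symmetric and strictly decreasing about some point, and
\[
\int_{\R^N}e^u=M_*:=(q\,\alpha^*_{s,N})^{p-1}=\gamma(Nq)^{p-1},\qquad
\lim_{|x|\to\infty}\frac{u(x)}{\ln|x|}=-Nq.
\]
\end{thm}

No bound from above and no asymptotic behaviour are assumed. The additional hypothesis for large $p$ holds for all locally Lipschitz solutions, and it is necessary for the conclusion.

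Radial symmetry for other equations involving $(-\Delta_p)^s$ has been obtained by moving planes in \cite{CL2,BRS,XY,YZ}. We use instead Brock's continuous Steiner symmetrization \cite{Br1,Br2}. Its application to nonlocal energies goes back to \cite{CHVY}, and to \cite{DV} for Gagliardo seminorms. The specific difficulty here is that solutions of \eqref{Liou} have infinite energy and are unbounded from below. The mass comes from a Pohozaev argument based on dilations and convexity; compare \cite{Or,PS}. The condition $p<2N+2$ is the condition $s>\frac12-\frac1p$ which also appears in \cite{Or}. In the proof of Theorem \ref{main} the ODE analysis is replaced by two facts. The functions $u_n^q$ are bounded in $BMO(\R^N)$, and at all but a bounded number of dyadic scales they look like a multiple of the logarithm, with a slope determined by the enclosed flux.

Section 2 collects the preliminary material. Theorem \ref{class} is proved in Sections 3 and 4, and Theorem \ref{main} in Section 5. The last section lists the questions that remain open.

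\section{Notation and preliminary results}

Throughout, $s\in(0,1)$, $sp=N$ and $p\ge2$. For a ball $B$, we denote by $tB$ its concentric dilate and by $w_B$ the mean of $w$ over $B$. We put $T_{k,l}w=\min\{\max\{w,k\},l\}$. We fix a radial $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$, and set $\zeta_R=\zeta(\cdot/R)$.

\subsection{The fractional $p$-Laplacian}
Let $J(t)=|t|^{p-2}t$, and write
\[
Du(x,y)=u(x)-u(y),\qquad d\nu=\frac{dx\,dy}{|x-y|^{2N}},\qquad
\E(u,\phi)=\iint J(Du)\,D\phi\,d\nu.
\]
We abbreviate $\Lp=(-\Delta_p)^s$. We say that $\Lp u=f$ in an open set $O$ if $u\in W^{s,p}_\loc(O)$, $\int|u|^{p-1}(1+|x|)^{-2N}<\infty$, and $\E(u,\phi)=\int f\phi$ for all $\phi\in C_c^\infty(O)$. If $f\in L^m_\loc$ for some $m>1$, every $\phi\in W^{s,p}(\R^N)$ with compact support in $O$ is admissible. The measure $\nu$ is invariant under similarities, so for $c>0$ the function $c\,u(x+r\,\cdot)+c'$ solves the equation with right-hand side $c^{p-1}r^Nf(x+r\,\cdot)$.

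If $u\in\Wz(\Omega)$, then $e^{\alpha|u|^q}\in L^1(\Omega)$ for every $\alpha$ (\cite[Section 3]{PR}, \cite{Iu}). Hence the right-hand sides of \eqref{MT} and \eqref{Liou} belong to $L^m(\Omega)$ and to $L^m_\loc(\R^N)$, respectively, for all finite $m$. Fix an exponent $\vartheta$ with $s<\vartheta<\min\{1,\frac N{p-1}\}$, and note that $\vartheta p>N$. Set
\[
\T(u)=\left(\int_{\R^N}|u|^p(1+|x|)^{-2N}dx\right)^{1/p}.
\]
We shall use the following known estimates. For (i) and (iii) see \cite[Theorem 1.4 and Section 3]{BLS}. For (ii) see \cite[Theorem 1.1]{DKP} and \cite{KKP}, applied to $-u$.

\begin{prop}\label{reg}
Let $m>1$.
\begin{enumerate}
\item[(i)] If $\Lp u=f\in L^m(B_1)$ in $B_1$, then $u\in C(B_1)$. If $f$ is bounded, then
$\|u\|_{C^\vartheta(B_{1/2})}\le C\big(\T(u)+\|f\|_{L^\infty(B_1)}^{1/(p-1)}\big)$.
\item[(ii)] If $\Lp u=f\ge0$ in $B_2$, then $u\ge-C\,\T(u)$ in $B_1$.
\item[(iii)] If $u\in\Wz(\Omega)$ and $\Lp u=f\in L^m(\Omega)$ in $\Omega$, then $u$ is bounded.
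\end{enumerate}
\end{prop}

\subsection{Truncations and mean oscillation}
Let $\|\cdot\|_*$ be the seminorm of $BMO=BMO(\R^N)$. Recall that $\T(w-w_{B_1})\le C\|w\|_*$, and that $|w_B-w_{B'}|\le C\|w\|_*(1+\ln\frac r{r'})$ for balls $B'\subset B$ of radii $r'$ and $r$.

\begin{lem}\label{bmo}
If $[T_{k,l}w]^p\le A(l-k)$ for all $k<l$, then $\|w\|_*\le CA^{1/(p-1)}$.
\end{lem}
\begin{proof}
Let $m$ be a median of $w$ on a cube $Q$. The hypothesis for $T_{m,m+j}$ and $T_{m-j,m}$ gives $j^p\,|Q\cap\{|w-m|\ge j\}|\le CAj|Q|$. For $j=C'A^{1/(p-1)}$ this set occupies at most a quarter of $Q$. By the John-Str\"omberg theorem \cite{St}, this property for all cubes implies $\|w\|_*\le Cj$.
\end{proof}

\subsection{The logarithm}
Let $G(x)=-\ln|x|$. The angular integration in \cite[Section 4]{PR}, which is elementary for $N=1$, shows that
\begin{equation}\label{kernel}
\iint F(G(x),G(y))\,d\nu=\int_\R\int_\R F(a,b)\,\kappa(a-b)\,da\,db,\qquad
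\kappa(h)=(N\omega_N)^2\frac{2\cosh h}{|2\sinh h|^{N+1}}.
\end{equation}
By \cite[Section 5.5]{PR} and \cite{Iu}, $\int_\R|h|^p\kappa(h)\,dh=\gamma$. For $r<R$, let $\Gamma_{r,R}$ be the set of pairs $(x,y)$ which lie neither in $B_r\times B_r$ nor in $B_R^c\times B_R^c$. Then
\begin{equation}\label{logen}
\iint_{\Gamma_{r,R}}|DG|^p\,d\nu=\int_\R|h|^p\Big(\ln\frac Rr+|h|\Big)\kappa(h)\,dh=\gamma\Big(\ln\frac Rr+C\Big).
\end{equation}
The identity in the next lemma is also used in \cite{LW}.

\begin{lem}\label{fund}
Let $\phi\in W^{s,p}(\R^N)$ be constant in $B_r$ and zero outside $B_R$. Then $\E(G,\phi)=\gamma\,\phi(0)$, and $\gamma|\phi(0)|^p\le(\ln\frac Rr+C)^{p-1}[\phi]^p$.
\end{lem}
\begin{proof}
Since $D\phi=0$ outside $\Gamma_{r,R}$, the integral converges by \eqref{logen} and H\"older's inequality. Averaging over $O(N)$, we may assume $\phi=\psi(G)$. The identity then follows from \eqref{kernel} and $\int(\psi(b+h)-\psi(b))\,db=h\phi(0)$. The estimate is H\"older's inequality on $\Gamma_{r,R}$.
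\end{proof}

Define
\[
\mm(x,y)=\left(\frac{|x-y|}{|x|+|y|}\right)^\vartheta+|G(x)-G(y)|.
\]
Since $\vartheta p>N$, we have $\int\mm^p|x-y|^{-2N}dy=C|x|^{-N}$, and $\mm^p$ is $\nu$-integrable on each $\Gamma_{r,R}$. Proposition \ref{reg}(i), applied on the balls $B_{|x|/2}(x)$, gives
\begin{equation}\label{mbound}
U\in BMO,\quad\Lp U=f\text{ in }\R^N\setminus\{0\},\quad|x|^N|f|\le C\quad\Longrightarrow\quad|DU|\le C'\mm.
\end{equation}
The next two lemmas are a nonlocal version of the scaling analysis of isolated singularities in \cite{KV}.

\begin{lem}\label{rigid}
If $U\in BMO$ and $\Lp U=0$ in $\R^N\setminus\{0\}$, then $U=bG+c$ for some $b,c\in\R$.
\end{lem}
\begin{proof}
Let $g$ be the product of a dilation and an orthogonal map. Put $V=U\circ g$ and $z=V-U$. By \eqref{mbound}, $z$ is bounded, and $J(DV)-J(DU)=A\,Dz$ with $0\le A\le C\mm^{p-2}$ and $A>0$ wherever $Dz\ne0$. Let $\chi=(2-|G|/T)_+\wedge1$. We test both equations with $\chi^2z$, and use $Dz\,D(\chi^2z)=(D(\chi z))^2-z(x)z(y)(D\chi)^2$. This gives
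\[
\iint A\,(D(\chi z))^2d\nu\le\frac C{T^2}\iint_{\{|G(x)|\le2T\}}\mm^p\,d\nu\le\frac CT.
\]
Letting $T\to\infty$, we find that $z$ is constant. Thus $g\mapsto U\circ g-U$ is a continuous homomorphism from $\R_+\times O(N)$ to $\R$. It vanishes on the compact group $O(N)$, and the claim follows.
\end{proof}

\begin{lem}\label{compact}
Let $S\subset\R^N$ be finite, and let $\Lp\eta_n=g_n\ge0$ in $B_{R_n}$, where $R_n\to\infty$. Suppose that $\T(\eta_n)\le C$, and that $g_n$ is bounded in $L^1_\loc(\R^N)$ and in $L^\infty_\loc(\R^N\setminus S)$. Then $\eta_n$ is bounded in $C^\vartheta_\loc(\R^N\setminus S)$. Along a subsequence, $\eta_n\to\eta$ locally uniformly in $\R^N\setminus S$, $g_n$ converges locally weakly to a measure $g$, and
\begin{equation}\label{limeq}
\E(\eta,\phi)=\int\phi\,dg\quad\text{for all }\phi\in C_c^\infty(\R^N)\text{ which are locally constant near }S.
\end{equation}
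If moreover $\eta\in BMO$, $S\subset\{0\}$ and $g=m\delta_0$, then $\eta=(m/\gamma)^{1/(p-1)}G+c$.
\end{lem}
\begin{proof}
The H\"older bounds come from Proposition \ref{reg}(i). Given $\phi$, there is $\delta>0$ such that the pairs with $|x-y|<\delta$ and $D\phi\ne0$ lie in a compact subset of $(\R^N\setminus S)^2$. There $|J(D\eta_n)D\phi|\le C|x-y|^{\vartheta p}$, which is $\nu$-integrable. On the remaining pairs, $|D\phi|\,d\nu\le C(1+|x|)^{-2N}(1+|y|)^{-2N}dx\,dy$. With respect to this finite measure, $J(D\eta_n)$ converges a.e.\ and is bounded in $L^q$. Hence $\E(\eta_n,\phi)\to\E(\eta,\phi)$. The last assertion follows from Lemmas \ref{rigid} and \ref{fund}, by taking $\phi=\zeta$.
\end{proof}

\section{Behaviour at infinity of solutions of the Liouville equation}

In this section $u$ is any solution of \eqref{Liou}. It belongs to $C^\vartheta_\loc(\R^N)$ by Proposition \ref{reg}. We put
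\[
M=\int_{\R^N}e^u,\qquad\beta=(M/\gamma)^{1/(p-1)}.
\]

\begin{lem}\label{trunc}
We have $[T_{k,l}u]^p\le M(l-k)$ for all $k<l$. In particular, $u\in BMO$.
\end{lem}
\begin{proof}
Fix $\eps\in(0,1)$. Let $\psi=0$ on $(-\infty,k]$ and $\psi'(t)=\mathbf 1_{(k,l)}(t)+\eps e^{-t/(p-1)}$ for $t>k$. We test the equation with $\psi(u)\zeta_R^p$. If $a=u(x)>b=u(y)$, then
\[
D(\psi(u)\zeta_R^p)=(\psi(a)-\psi(b))\,\zeta_R(x)^p-\psi(b)\big(\zeta_R(y)^p-\zeta_R(x)^p\big).
\]
The last term vanishes if $b\le k$. If $b>k$, we use
\[
\zeta_R(y)^p-\zeta_R(x)^p\le\tau\zeta_R(x)^p+C\tau^{1-p}|D\zeta_R|^p,\qquad\tau=\eps\,\frac{\psi(a)-\psi(b)}{\sup\psi}\in(0,1),
\]
together with $\psi(a)-\psi(b)\ge\eps e^{-a/(p-1)}(a-b)$. In both cases
\[
J(Du)\,D(\psi(u)\zeta_R^p)\ge(1-\eps)|DT_{k,l}u|^p\zeta_R(x)^p-C_\eps e^{u(x)}|D\zeta_R|^p.
\]
Since $\int|D\zeta_R|^p|x-y|^{-2N}dy\le CR^{-N}$, the last term contributes at most $C_\eps MR^{-N}$. Letting $R\to\infty$ gives $(1-\eps)[T_{k,l}u]^p\le M\sup\psi$. Now let $\eps\to0$ and apply Lemma \ref{bmo}.
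\end{proof}

\begin{prop}\label{asym}
We have $|Du|\le C\mm$, and as $R\to\infty$
\begin{equation}\label{blowdown}
u(Rx)-u(Re_1)\to\beta G(x)\quad\text{locally uniformly in }\R^N\setminus\{0\}.
\end{equation}
Moreover $u(x)/\ln|x|\to-\beta$ as $|x|\to\infty$, and $\beta>N$.
\end{prop}
\begin{proof}
We first show that $|x|^Ne^{u(x)}\to0$. Let $\rho=|x|/2$, and let $y$ maximize $(\rho-|y-x|)^Ne^{u(y)}$ over $\overline B_\rho(x)$. Call the maximum $H^N$, and put $d=\rho-|y-x|$ and $r=\frac d4\min\{1,H^{-1}\}$. Then $r^Ne^u\le1$ in $B_{2r}(y)$. By Lemma \ref{trunc} and Proposition \ref{reg}(i), the oscillation of $u$ in $B_r(y)$ is bounded independently of $x$. Therefore
\[
\int_{B_\rho(x)}e^u\ge c\,r^Ne^{u(y)}=c'\min\{H,1\}^N.
\]
The left-hand side tends to $0$ as $|x|\to\infty$. Hence $\rho^Ne^{u(x)}\le H^N\to0$.

Now \eqref{mbound} applies to $u$. Lemma \ref{compact} applies to $u(R\,\cdot)-u_{B_R}$, with $S=\{0\}$ and $g=M\delta_0$, and gives \eqref{blowdown}. Summing over dyadic scales, we obtain $u(x)/\ln|x|\to-\beta$. For large $|y|$ we have $u(2y)<u(y)$. So, for large $R$, the minimum of $u$ over $|y|\le R$ and its maximum over $|y|\ge R$ are attained in $R/2\le|y|\le2R$. By \eqref{blowdown},
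\begin{equation}\label{almostrad}
\min_{|y|\le|x|}u(y)=u(x)+o(1),\qquad\max_{|y|\ge|x|}u(y)=u(x)+o(1)\qquad\text{as }|x|\to\infty.
\end{equation}
Finally let $l=\min_{\overline B_1}u$ and $k=\max_{|y|\ge R}u$, with $R$ large. Lemmas \ref{fund} and \ref{trunc}, applied to $T_{k,l}u-k$, give $l-k\le\beta(\ln R+C)$. By \eqref{almostrad}, $u(x)\ge-\beta\ln|x|-C$ for large $|x|$. Since $e^u$ is integrable, $\beta>N$.
\end{proof}

For a unit vector $e$, let $\osc_tu(x)=\max_{|h|\le t}|u(x+he)-u(x)|$. The next lemma is the only place where the restriction on $p$ is used. Its proof is a difference quotient argument in the spirit of \cite{BL}.

\begin{lem}\label{osc}
If $p<2N+2$ or $u\in BV_\loc(\R^N)$, then $\int_{B_R}(\osc_tu)^2=o(t)$ as $t\to0$, for all $e$ and $R$.
\end{lem}
\begin{proof}
If $u\in BV_\loc$, then $\int_{B_R}\osc_tu\le Ct$, while $\osc_tu\le Ct^\vartheta$ in $B_R$. If $p=2$, then $\vartheta>s=\frac12$ and the claim is immediate.

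Let $2<p<2N+2$, and fix $\sigma$ with $\frac12<\sigma<\min\{1,\frac N{p-2}\}$. For $0<h\le2$ put $z=u(\cdot+he)-u$ and $\omega(h)=\|z\|_{L^p}$. Proposition \ref{asym} gives $|z|\le C(1+|x|)^{-\vartheta}$, so $\omega$ is bounded. We test the equations for $u$ and $u(\cdot+he)$ with the compactly supported function $z-T_{-\eps,\eps}z$. We use $(J(a)-J(b))(a-b)\ge c|a-b|^p$ and let $\eps\to0$. Since $e^u\in L^1\cap L^\infty$,
\[
c[z]^p\le\int(e^{u+z}-e^u)z\le C\int e^uz^2\le C\omega(h)^2.
\]
Now $2z=\big(u(\cdot+2he)-u\big)-\big(z(\cdot+he)-z\big)$, and $\|z(\cdot+he)-z\|_{L^p}\le Ch^s[z]$. For $h\le1$, Young's inequality yields
\[
2\omega(h)\le\omega(2h)+Ch^s\omega(h)^{2/p}\le\omega(2h)+\eps\,\omega(h)+C_\eps h^{N/(p-2)}.
\]
Choosing $\eps$ with $2-\eps>2^\sigma$ and iterating, we get $\omega(h)\le Ch^\sigma$. By dyadic chaining and $\sigma>1/p$,
\[
\|\osc_tu\|_{L^p}\le\sum_{j\ge0}2^{(j+1)/p}\omega(2^{-j}t)\le Ct^\sigma.
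\]
Since $2\sigma>1$, the proof is complete.
\end{proof}

\section{Symmetry and mass of solutions of the Liouville equation}

\subsection{Continuous Steiner symmetrization}
We recall the construction in \cite{Br1,Br2}. Let $a\subset\R$ be a finite union of bounded open intervals. Each component keeps its length, while its midpoint moves according to $\dot c=-c$. Components which come into contact merge and continue as one interval. This defines $a^t$ for $t\ge0$. The flow preserves measure and inclusions, and it fixes centred intervals. For a bounded open set $a$, we let $a^t$ be the union of the sets $b^t$ over all finite unions $b\subset a$. For a bounded open set $A\subset\R^N$, we define $A^t$ by applying the flow on each line parallel to $e_1$.

Let $A^*$ be the Steiner symmetrization of $A$ with respect to $\{x_1=0\}$, and put
\[
I(A,B)=\nu(A\times B^c),\qquad Q(A,B)=\int_A\int_B(x_1-y_1)^2,\qquad\mathcal D(A,B)=Q(A,B)-Q(A^*,B^*).
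\]
For $a\subset\R$ with barycentre $c_a$, let $e(a)=\int_a(x-c_a)^2dx-|a|^3/12$. This quantity is nonnegative, and vanishes only if $a$ is an interval up to a null set. Then $\mathcal D(A,B)$ is the integral, over all pairs of slices $a$ of $A$ and $b$ of $B$, of
\begin{equation}\label{slices}
|b|\,e(a)+|a|\,e(b)+|a||b|(c_a-c_b)^2.
\end{equation}

\begin{lem}\label{steiner}
There is $c_R>0$ such that, for open sets $A,B\subset B_R$,
\[
I(A^t,B^t)+c_R(1-e^{-2t})\,\mathcal D(A,B)\le I(A,B).
\]
\end{lem}
\begin{proof}
Suppose that $a$ has finitely many components, with lengths $l_i$ and midpoints $c_i$. Then $\dot c_a=-c_a$, and between two merging times
\[
\frac d{dt}e(a)=-2\sum_il_i(c_i-c_a)^2\le-2e(a),
\]
because $e(a)=\sum l_i(c_i-c_a)^2+\frac1{12}(\sum l_i^3-|a|^3)$. By \eqref{slices} and monotone approximation, $\mathcal D(A^t,B^t)\le e^{-2t}\mathcal D(A,B)$. In other words,
\[
Q(A,B)-Q(A^t,B^t)\ge(1-e^{-2t})\mathcal D(A,B).
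\]
For $\eps\in(0,1)$ let $K_\eps(z)=(|z|^2+\eps)^{-N}$, and let $c_R=N(8R^2+1)^{-N-1}$. The kernel $K_\eps(z)+c_Rz_1^2$ is nonincreasing in $|z_1|$ in the region $|z_1|,|z'|\le2R$. The interaction of two intervals through such a kernel is a nonincreasing function of the distance between their midpoints, and the flow decreases this distance. Hence $\int_{A^t}\int_{B^t}K_\eps(x-y)+c_RQ(A^t,B^t)$ is nondecreasing in $t$. We subtract it from $|A|\int K_\eps$ and let $\eps\to0$.
\end{proof}

\subsection{Radial symmetry}

\begin{prop}\label{sym}
Let $u$ solve \eqref{Liou}, and let $p<2N+2$ or $u\in BV_\loc(\R^N)$. Then $u$ is radially symmetric and strictly decreasing about some point.
\end{prop}
\begin{proof}
The sets $A_l=\{u>l\}$ are open and bounded. For $0<t\le1$ define
\[
u^t(x)=\sup\{l:x\in A_l^t\},\qquad z=u^t-u.
\]
Then $\{u^t>l\}=A_l^t$ up to a null set, so $\int e^{u^t}=M$. Comparison with centred balls shows that $\min_{|y|\le|x|}u\le u^t(x)\le\max_{|y|\ge|x|}u$. By \eqref{almostrad}, $z$ is bounded uniformly in $t$, and $z(x)\to0$ as $|x|\to\infty$. The values of $u^t$ in $B_R$ are determined by the levels $l\ge\min_{\overline B_R}u-1$. The corresponding sets $A_l$ lie in a fixed ball, so they move with bounded speed. Hence $|z|\le\osc_{C_Rt}u$ in $B_R$, with $e=e_1$, and Lemma \ref{osc} gives
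\begin{equation}\label{zsmall}
\int_{B_R}z^2=o(t)\quad\text{for every }R.
\end{equation}

\emph{Step 1: the truncated energy decreases.} Fix $k_0<\max u$. For $k\le k_0$ let $U=(u-k)_+$, $U^t=(u^t-k)_+$ and $z_k=U^t-U$. We have the layer cake formula
\[
[U]^p=2p(p-1)\iint_{k<l<l'}(l'-l)^{p-2}I(A_{l'},A_l)\,dl\,dl',
\]
and the same formula for $U^t$. By Lemma \ref{steiner}, $[U^t]^p\le[U]^p-(1-e^{-2t})P$, where
\[
P=c(k_0)\iint_{k_0<l<l'}(l'-l)^{p-2}\,\mathcal D(A_{l'},A_l)\,dl\,dl'
\]
does not depend on $k$ or $t$. In particular $z_k\in W^{s,p}(\R^N)$. Since $|a+b|^p\ge|a|^p+pJ(a)b+c|a|^{p-2}b^2$, we obtain
\begin{equation}\label{step1}
(1-e^{-2t})P+c\iint|DU|^{p-2}(Dz_k)^2d\nu\le-p\,\E(U,z_k).
\end{equation}

\emph{Step 2: removal of the truncation.} For bounded $\phi\in W^{s,p}(\R^N)$ with compact support, let $\Lambda_k(\phi)=\int e^u\phi-\E(U,\phi)$. This functional is positive, by a Kato-type argument. Indeed, let $\phi\ge0$ and $\chi=\min\{U/\eps,1\}$. If $u(x)>u(y)$, then
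\[
J(Du)D(\phi\chi)\ge\chi^*J(DU)D\phi,
\]
where $\chi^*=\chi(y)$ if $u(y)>k$, and $\chi^*=\chi(x)$ otherwise. Testing the equation with $\phi\chi$ and letting $\eps\to0$ gives $\Lambda_k(\phi)\ge0$.

For fixed $k$ we have $\Lambda_k(\zeta_R)\to M$ as $R\to\infty$, because $U$ has compact support. For fixed $R$ we have $\Lambda_k(\zeta_R)\to0$ as $k\to-\infty$, by dominated convergence. Now $|z_k|\le|z|$, and $z_k$ has compact support. Given $\eps>0$, there is therefore $R_0$, independent of $k$, such that $|z_k|\le C\zeta_{R_0}+\eps\zeta_R$ for all large $R$. Thus $|\Lambda_k(z_k)|\le C\Lambda_k(\zeta_{R_0})+\eps M$, and so $\Lambda_k(z_k)\to0$ as $k\to-\infty$.

Put $H=\iint|Du|^{p-2}(Dz)^2d\nu$. From \eqref{step1}, Fatou's lemma and $\int e^{u+z}=\int e^u$, we get
\begin{equation}\label{step2}
(1-e^{-2t})P+cH\le-p\int e^uz=p\int(e^{u+z}-e^u-e^uz)\le C\int e^uz^2<\infty.
\end{equation}

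\emph{Step 3: absorption of the tail.} Let $\Sigma_j=B_{2^{j+1}}\setminus B_{2^j}$, and let $s_j^2$ be the mean of $z^2$ on $\Sigma_j$. By \eqref{blowdown} there is $j_0$ such that $|Du|\ge\frac12$ on $\Sigma_j\times\Sigma_{j+2}$ for $j\ge j_0$. Hence $s_{j+2}\le s_j+C\sqrt H$, and $s_j^2\le C(s_{j_0}^2+s_{j_0+1}^2+j^2H)$. Since $\beta>N$, there is $\sigma>0$ with $\int_{\Sigma_j}e^uz^2\le C2^{-\sigma j}s_j^2$. Consequently, for every $\eps>0$ there is $R$, independent of $t$, such that
\[
\int e^uz^2\le\eps H+C_\eps\int_{B_R}z^2.
\]
By \eqref{step2} and \eqref{zsmall}, $(1-e^{-2t})P=o(t)$. Therefore $P=0$.

\emph{Step 4: conclusion.} Since $k_0$ is arbitrary, $\mathcal D(A_{l'},A_l)=0$ for almost all $l<l'$. By \eqref{slices}, almost all nonempty slices of almost all level sets are, up to null sets, intervals with one common midpoint. So $u$ is symmetric about a hyperplane orthogonal to $e_1$, and nonincreasing away from it. The same holds in every direction. All these hyperplanes contain the barycentre of $(u-k_0)_+$. Hence $u$ is radially nonincreasing about this point, which we take as the origin.

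Suppose that $u=k$ on an open annulus. There the equation reads
\[
2\int J(k-u(\xi))|x-\xi|^{-2N}d\xi=e^k.
\]
Take points $x,y$ of the annulus on the same ray, with $|x|<|y|$. Let $\xi\mapsto\xi^*$ be the reflection exchanging them, and let $\Pi$ be the half-space containing $x$. Then
\[
\int_\Pi\big(J(k-u(\xi))-J(k-u(\xi^*))\big)\big(|x-\xi|^{-2N}-|y-\xi|^{-2N}\big)\,d\xi=0.
\]
On $\Pi$ we have $u(\xi)\ge u(\xi^*)$, so equality must hold. Thus $u$ is symmetric about two parallel hyperplanes, and hence periodic in one direction. This contradicts $u\to-\infty$.
\end{proof}

\subsection{Computation of the mass}

\begin{prop}\label{mass}
If $u$ is a radially nonincreasing solution of \eqref{Liou}, then $\beta=Nq$, that is, $M=M_*$.
\end{prop}
\begin{proof}
For $|t|\le1$ let $z=u(e^t\cdot)-u$. By Proposition \ref{asym}, $|z|\le C|t|^\vartheta$, and $z\to-\beta t$ at infinity. Write $\bar\phi(x,y)=\frac12(\phi(x)+\phi(y))$, so that $D(\zeta_Rz)=\bar\zeta_RDz+\bar zD\zeta_R$. By convexity,
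\[
p\,J(Du)Dz\le|D(u(e^t\cdot))|^p-|Du|^p.
\]
We test the equation with $\zeta_Rz$ and use the invariance of $\nu$. With $u^R=u(R\,\cdot)$ and $z^R=z(R\,\cdot)$, this gives
\[
\int e^u\zeta_Rz\le\frac1p\iint\big(\zeta(e^{-t}x)-\zeta(x)\big)|Du^R|^p\,d\nu+\iint\overline{z^R}\,J(Du^R)\,D\zeta\,d\nu.
\]
Both integrands are supported in a fixed $\Gamma_{r,R'}$ and bounded by $C\mm^p$. By \eqref{blowdown}, \eqref{kernel} and Lemma \ref{fund}, as $R\to\infty$ we obtain
\[
\int e^uz\le\frac1p\,\gamma\beta^pt-\gamma\beta^pt=-\frac{\beta Mt}q.
\]
On the other hand, $\int(e^{u+z}-e^u)=(e^{-Nt}-1)M$. Since $z$ has constant sign and tends to $0$ uniformly as $t\to0$, it follows that $\int e^uz=-NMt+o(t)$. As $t$ may have either sign, $\beta=Nq$.
\end{proof}

\subsection{Existence}

\begin{prop}\label{exist}
Problem \eqref{Liou} has a radially nonincreasing solution.
\end{prop}
\begin{proof}
Let $u_n$ maximize $\int_{B_1}e^u$ among the functions $u\in\Wz(B_1)$ with $[u]^p\le n$. A maximizer exists by the Moser-Trudinger inequality of \cite{PR,Iu}. By the rearrangement inequality of \cite{AL}, we may take it nonnegative and radially nonincreasing. Then $[u_n]^p=n$ and $\Lp u_n=\lambda_ne^{u_n}$ in $B_1$, with $\lambda_n>0$.

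By \eqref{logen}, the function $2N\,T_{0,cn}G$ is a competitor for small $c>0$ and large $n$. So $(e^{u_n})_{B_1}\ge e^{cNn}$, and in particular $u_n(0)\to\infty$. Put $M_n=\lambda_n\int_{B_1}e^{u_n}$. By Jensen's inequality,
\[
n=\lambda_n\int_{B_1}u_ne^{u_n}\ge M_n\ln(e^{u_n})_{B_1}\ge cNnM_n.
\]
Thus $M_n$ is bounded. Testing with $T_{k,l}u_n-T_{k,l}0$ and using Lemma \ref{bmo}, we see that $\|u_n\|_*\le C$. Since $u_n=0$ outside $B_1$, also $\T(u_n)\le C$.

Define $r_n$ by $r_n^N\lambda_ne^{u_n(0)}=1$. Then $r_n\to0$, for otherwise Proposition \ref{reg}(i) would bound $u_n(0)$ along a subsequence. The functions $\eta_n=u_n(r_n\cdot)-u_n(0)$ solve $\Lp\eta_n=e^{\eta_n}\le1$ in $B_{1/r_n}$, with mass $M_n$. Proposition \ref{reg}(i), applied to $\eta_n-(\eta_n)_{B_1}$, shows that $(\eta_n)_{B_1}$ is bounded. Hence $\T(\eta_n)\le C$, and Lemma \ref{compact} with $S=\emptyset$ provides the solution.
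\end{proof}

Theorem \ref{class} follows from Propositions \ref{asym}, \ref{sym}, \ref{mass} and \ref{exist}.

\section{Quantization of the energy}

Let $u_n$ be as in Theorem \ref{main}. We often omit the index $n$, and constants do not depend on it. By Proposition \ref{reg}, each $u_n$ is bounded, and continuous in $\Omega$. Put
\[
w=u^q,\qquad h=q^{p-1}\lambda we^w,\qquad d\mu=h\,dx.
\]
Then $q^{p-1}\Lp u=h/u$ in $\Omega$, and $\mu(\R^N)=q^{p-1}[u]^p\le C$.

\subsection{Estimates on balls}
Given $0\le k<l$, let $\Psi(t)=T_{k,l}(t^q)$ and $\psi(t)=\int_0^t(\Psi')^p$. Since $(q-1)(p-1)=1$, we have $(\Psi')^p=q^{p-1}t\,\Psi'$. Hence $\psi(t)\le q^{p-1}(l-k)t$. By H\"older's inequality, $|D\Psi(u)|^p\le J(Du)D\psi(u)$. Testing the equation with $\psi(u)$ gives $[T_{k,l}w]^p\le(l-k)\mu(\R^N)$. By Lemma \ref{bmo},
\begin{equation}\label{wbmo}
\|w\|_*\le C.
\end{equation}
For a ball $B=B_r(x)$ define
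\[
W(B)=w_B,\qquad a(B)=W(B)^{1/q},\qquad\Theta(B)=q^{p-1}\lambda r^NW(B)e^{W(B)},\qquad\Phi(B)=a(B)\int_B\frac hu.
\]
We also write $W(x,r)$, and so on. The quantity $\Theta$ measures the energy at the scale of $B$, and $\Phi$ is the normalized flux out of $B$. By \eqref{wbmo}, $W$ changes by a bounded amount between balls of comparable size and position. So does $\ln\Theta$, when $W$ is large.

Since $\partial\Omega$ is Lipschitz, $w$ vanishes on a fixed fraction of any ball centred outside $\Omega$. Hence \eqref{wbmo} also gives
\begin{equation}\label{bdry}
W(x,r)\le C+C\ln_+\big(\dist(x,\Omega^c)/r\big).
\end{equation}
If $W=W(B)>0$ and $a=a(B)$, we introduce the rescaled functions
\[
z_B=w(x+r\,\cdot)-W,\qquad\eta_B=qa^{q-1}\big(u(x+r\,\cdot)-a\big)=qW\big((1+z_B/W)^{1/q}-1\big).
\]
Then $\eta_B\le z_B$ and $|\eta_B|\le q|z_B|$, so that $\T(\eta_B)\le C$. Moreover, in the rescaled domain,
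\begin{equation}\label{resc}
\Lp\eta_B=g_B:=r^N\frac{ah}u(x+r\,\cdot)=\Theta(B)(1+z_B/W)^{1/p}e^{z_B}.
\end{equation}

\begin{lem}\label{balls}
There is $\overline W\ge1$ such that the following holds for $B=B_r(x)$.
\begin{enumerate}
\item[(i)] If $W(B)\ge\overline W$, then in $B$ we have $w\ge W(B)-C$, $u\ge a(B)/2$ and $r^Nh\ge c\,\Theta(B)$. In particular $\Theta(B)\le C$, and $W(B')\ge W(B)-C$ for every ball $B'\subset B$.
\item[(ii)] If $B\subset\Omega$ and $r^Nh\le A$ in $B$, then $|w(x)-W(B)|\le C_A$.
\end{enumerate}
\end{lem}
\begin{proof}
If $W(B)$ is large, then $2B\subset\Omega$ by \eqref{bdry}. Proposition \ref{reg}(ii) gives $z_B\ge\eta_B\ge-C$ in $B_1$, which proves (i).

For (ii), suppose first that $W(B)\ge\overline W$. Then $g_B\le2A$ in $B_1$, so $\eta_B(0)$, and hence $z_B(0)$, is bounded by Proposition \ref{reg}(i). If $W(B)<\overline W$, we apply the same proposition to $u(x+r\,\cdot)$. This is possible since $\T(u(x+r\,\cdot))\le C$, by $u\le1+w$, and since $r^Nh/u\le A+C$ in $B$.
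\end{proof}

The next lemma is the usual selection of concentration points, as in \cite{LS,Dr}.

\begin{lem}\label{points}
There are sets $X_n\subset\Omega$ of bounded cardinality such that $d=\dist(\cdot,X_n\cup\Omega^c)$ satisfies $d^Nh\le C$. If $w(x)$ is large enough and $d(x)>0$, then $d(x)=|x-\xi|$ for some $\xi\in X_n$, and
\begin{equation}\label{pointwise}
|w(x)-W(\xi,d(x))|\le C,\qquad c\,\Theta(\xi,d(x))\le d(x)^Nh(x)\le C\,\Theta(\xi,d(x)).
\end{equation}
\end{lem}
\begin{proof}
Fix a large $H$. Given $\xi_1,\dots,\xi_{j-1}$, let $d_j=\dist(\cdot,\{\xi_1,\dots,\xi_{j-1}\}\cup\Omega^c)$. We stop if $\sup d_j^Nh\le2H^N$. Otherwise we choose a point $\xi_j$ where $d_j^Nh$ exceeds half of its supremum, and put $r_j=h(\xi_j)^{-1/N}\le d_j(\xi_j)/H$. Then $r_j^Nh\le2^{N+1}$ in $B_{2r_j}(\xi_j)$, so no later point is chosen in this ball. It follows that the balls $B_{r_j}(\xi_j)$ are disjoint. Since $h(\xi_j)\ge(H/\operatorname{diam}\Omega)^N$ and $\lambda$ is bounded, $w(\xi_j)$ is large. Lemma \ref{balls} then gives $\mu(B_{r_j}(\xi_j))\ge c$. So the process stops after a bounded number of steps.

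The last assertions follow from Lemma \ref{balls}(ii) on $B_{d(x)/2}(x)$, together with \eqref{bdry} and \eqref{wbmo}.
\end{proof}

\subsection{Bubbles}
Let $B_n=B_{r_n}(x_n)$ be balls with $W(B_n)\to\infty$. By \eqref{bdry}, the rescaled domains exhaust $\R^N$. Along a subsequence, $\Theta(B_n)\to\theta\ge0$, and the points of $(X_n-x_n)/r_n$ either diverge or converge to the points of a finite set $S$. By Lemmas \ref{balls} and \ref{points}, we can apply Lemma \ref{compact} to $\eta_{B_n}$. Let $\eta$ and $g$ be the limits.

Away from $S$ we have $z_{B_n}-\eta_{B_n}\to0$ locally uniformly. By \eqref{wbmo}, $z_{B_n}\to\eta$ in $L^1_\loc(\R^N)$ and $\eta\in BMO$. Moreover $r_n^Nh(x_n+r_n\cdot)\to\theta e^\eta$ locally uniformly away from $S$, and
\[
g=\theta e^\eta\,dx+\sum_{\xi\in S}m_\xi\delta_\xi,\qquad\Phi(RB_n)\to g(B_R)\quad\text{if }S\cap\partial B_R=\emptyset.
\]
If $\theta>0$, we call $(B_n)$ a \emph{bubble}. Its \emph{mass} is $\theta\int e^\eta$, which is finite, and its \emph{defect} is $\sum m_\xi$. The case $\theta=0$ leads to the following substitute for the radial ODE.

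\begin{lem}\label{neck}
For every $\eps>0$ there are $W_\eps$ and $C_\eps$ with the following property. If $B$ is a ball and $W(2^kB)\ge W_\eps$, then
\begin{equation}\label{slope}
\Big|W(2^jB)-W(2^{j+1}B)-\big(\Phi(2^jB)/\gamma\big)^{1/(p-1)}\ln2\Big|\le\eps
\end{equation}
for all $j\in\{0,\dots,k-1\}$, with at most $C_\eps$ exceptions.
\end{lem}
\begin{proof}
We claim that there is $\Lambda$ such that \eqref{slope} holds for $B'=2^jB$ whenever $W(B')\ge\Lambda$, $\Theta(B')\le1/\Lambda$, and $\Lambda B'\setminus\Lambda^{-1}B'$ does not meet $X_n$. Consider a sequence of counterexamples with $\Lambda\to\infty$. Its limit has $\theta=0$, $S\subset\{0\}$ and $g=m\delta_0$, where $m=\lim\Phi(B')$. By Lemma \ref{compact}, $\eta=(m/\gamma)^{1/(p-1)}G+c$. Hence
\[
W(B')-W(2B')\to\eta_{B_1}-\eta_{B_2}=(m/\gamma)^{1/(p-1)}\ln2,
\]
a contradiction.

By Lemma \ref{balls}(i), the first condition holds for all $j$ if $W_\eps$ is large. The same lemma gives $\sum_j\Theta(2^jB)\le C\mu(\R^N)$, so the second fails for a bounded number of indices. So does the third, since $X_n$ has bounded cardinality.
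\end{proof}

Put $\Phi_0=\gamma(N/4)^{p-1}$. The next lemma says that $\Theta$ increases geometrically where the flux is small. It also says that $\Theta$ decreases geometrically outside a bubble, as long as the height of $u$ stays comparable to that of the bubble.

\begin{lem}\label{geom}\
\begin{enumerate}
\item[(i)] If $W(x,R)$ is large enough and $\Phi(x,\rho)\le\Phi_0$ for $r\le\rho\le R$, then $\Theta(x,r)\le C(r/R)^{N/2}$.
\item[(ii)] Let $(B_{r_n}(x_n))$ be a bubble of mass $M_*$, and let $\tau\in(0,1)$. There are $\sigma,C>0$ such that, for large $n$,
\[
\Theta(x_n,\rho)\le C(r_n/\rho)^\sigma\quad\text{whenever }\rho\ge r_n\text{ and }a(x_n,\rho)\ge\tau\,a(x_n,r_n).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) Summing \eqref{slope}, and using \eqref{wbmo} for the exceptional indices, we get $W(x,r)-W(x,R)\le\frac N3\ln\frac Rr+C$. The claim follows from the definition of $\Theta$ and from $\Theta(x,R)\le C$.

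(ii) Let $c_\tau=(1-(\tau/2)^q)/(1-\tau/2)>1$, and choose $\eps>0$ with $c_\tau(1-2\eps)>1$. For a suitable fixed $R$ and large $n$, the ball $B=B_{Rr_n}(x_n)$ satisfies $\Phi(B)\ge\gamma((1-\eps)Nq)^{p-1}$. Since $\Theta\le C$, we may assume that $2^kRr_n\le\rho<2^{k+1}Rr_n$ with $k\ge1$. Put $a_j=a(2^jB)$. By Lemma \ref{balls}(i), $a_j\ge\tau a_0/2$ for $j\le k$. Clearly $\Phi(2^jB)\ge\Phi(B)a_j/a_0$. Recall that $\frac1{p-1}=q-1$. By convexity and Lemma \ref{neck},
\[
qa_j^{q-1}(a_j-a_{j+1})\ge a_j^q-a_{j+1}^q\ge(1-2\eps)Nq\,(a_j/a_0)^{q-1}\ln2
\]
for all but a bounded number of indices $j<k$. For the others, \eqref{wbmo} gives $a_0^{q-1}|a_j-a_{j+1}|\le C$. Summing,
\[
a_0^{q-1}(a_0-a_k)\ge(1-2\eps)Nk\ln2-C.
\]
If $a_k>a_0$, then $k$ is bounded and we are done. Otherwise $\tau a_0/2\le a_k\le a_0$, and convexity gives $a_0^q-a_k^q\ge c_\tau a_0^{q-1}(a_0-a_k)$. Thus $W(B)-W(2^kB)\ge(N+\sigma)k\ln2-C$ with $\sigma>0$. Hence $\Theta(2^kB)\le C2^{-\sigma k}$.
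\end{proof}

\begin{lem}\label{regular}
The sum of the mass and the defect of a bubble is at least $\Phi_0$. A bubble with zero defect has mass $M_*$.
\end{lem}
\begin{proof}
If $g(\R^N)<\Phi_0$, then Lemma \ref{geom}(i) gives $\theta\le CR^{-N/2}$ for every $R>1$. This is impossible.

Suppose that the defect is zero, and let $\xi\in S$. Small balls around $\xi$ have small $g$-measure. Passing to the limit in Lemma \ref{geom}(i), we get $\rho^N\exp(\eta_{B_\rho(\xi)})\le C\rho^{N/2}$ for small $\rho$. By \eqref{pointwise}, $e^{\eta(x)}\le C|x-\xi|^{-N/2}$ near $\xi$. In particular $e^\eta|\eta|\in L^1_\loc(\R^N)$.

Take $R$ with $S\subset B_{R-2}$, and let $l>0$. We test \eqref{resc} with $\zeta_R\min\{\eta_n,l\}$, where $\eta_n=\eta_{B_n}$. This function is bounded uniformly in $n$, by Proposition \ref{reg}(ii). On $B_R\times B_R$ the integrand is at least $|D\min\{\eta_n,l\}|^p$. The remaining pairs contribute at most a constant independent of $n$ and $l$. This follows from the H\"older bounds away from $S$ when $|x-y|\le1$, and from $\T(\eta_n)\le C$ when $|x-y|>1$. Since $g$ has no atoms, in the limit
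\[
\iint_{B_R\times B_R}|D\min\{\eta,l\}|^p\,d\nu\le C+\theta\int_{B_{2R}}e^\eta|\eta|.
\]
Letting $l\to\infty$, we get $\eta\in W^{s,p}_\loc(\R^N)$.

Any $\phi\in C_c^\infty(\R^N)$ is the limit, uniformly and in $W^{s,p}$, of the functions
\[
\phi-\sum_{\xi\in S}(\phi-\phi(\xi))\,\zeta_\delta(\cdot-\xi),\qquad\delta\to0,
\]
which are locally constant near $S$. So \eqref{limeq} holds for all $\phi$, and $\eta+\ln\theta$ solves \eqref{Liou}. By Theorem \ref{class}, its mass is $M_*$.
\end{proof}

Two bubbles are \emph{equivalent} if $|x_n-x_n'|/r_n+|\ln(r_n/r_n')|$ is bounded, and \emph{distinct} if this quantity tends to infinity. For equivalent bubbles $a(B_n)/a(B_n')\to1$, so they have the same mass and the same defect.

To each bubble we associate the sets $E_n=x_n+r_nK_n$. Here the compact sets $K_n$ exhaust $\R^N\setminus S$ so slowly that $u/a(B_n)\to1$ uniformly on $E_n$, and $\mathbf 1_{K_n}r_n^Nh(x_n+r_n\cdot)\to\theta e^\eta$ in $L^1(\R^N)$. Thus $\mu(E_n)$ tends to the mass. Moreover, for every $\eps>0$ there is $c_\eps\in(0,1)$ such that, for large $n$,
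\begin{equation}\label{far}
\mu(E_n\cap B_\rho(y))\le\eps\quad\text{whenever }\rho\le c_\eps(r_n+|y-x_n|).
\end{equation}
It follows that $\mu(E_n\cap E_n')\to0$ for distinct bubbles. Hence the masses of pairwise distinct bubbles add up to at most $\sup_n\mu_n(\R^N)$.

\subsection{Proof of Theorem \ref{main}}
Along a subsequence, $\lambda_n\to\lambda_\infty$, and $u_n\to u_\infty$ weakly and almost everywhere. The right-hand sides $f_n$ of \eqref{MT} satisfy $\int_{\{u_n>k\}}f_n\le C/k$, so they converge in $L^1(\Omega)$. Moreover $J(Du_n)\rightharpoonup J(Du_\infty)$ in $L^q(\nu)$. Hence $u_\infty$ solves \eqref{MT}, and $\mu_\infty(\R^N)=q^{p-1}[u_\infty]^p$.

By Lemma \ref{regular}, after passing to a subsequence we can find a maximal family of pairwise distinct bubbles with zero defect,
\[
B_n^j=B_{r_n^j}(x_n^j),\qquad j=1,\dots,\ell,
\]
with associated sets $E_n^j$. Maximal means that no further subsequence admits another bubble with zero defect which is distinct from these. We have $\mu_n(\bigcup_jE_n^j)\to\ell M_*$.

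For almost every $k$, $\mu_n(\{u_n\le k\})\to\mu_\infty(\{u_\infty\le k\})$. So we can choose $k_n\to\infty$ so slowly that $k_n=o(a(B_n^j))$ for each $j$, and
\[
\mu_n(\{u_n\le k_n\})\to\mu_\infty(\R^N),\qquad\mu_n(\{k_n/5<u_n\le k_n\})\to0.
\]
Let $Z_n=\{u_n>k_n\}\setminus\bigcup_jE_n^j$. Since $M_*=q^{p-1}(\alpha^*_{s,N})^{p-1}$, it suffices to prove that $\mu_n(Z_n)\to0$.

Suppose that $\mu_n(Z_n)\ge\eps_0>0$ along a subsequence. Given a small $\eps\in(0,\eps_0)$, choose $\rho_n$ such that
\[
Y_n=Z_n\cap\{d\le\rho_n\}\quad\text{satisfies}\quad\mu(Y_n)=\eps.
\]
This is possible since the level sets of $d$ in $\Omega$ are null. Let $B$ be a ball with $a(B)\ge k_n/2$. Then $u\ge a(B)/2>k_n/5$ in $B$, by Lemma \ref{balls}(i). Splitting the integral, we find for large $n$
\begin{equation}\label{flux}
a(B)\int_{B\cap\{d\le\rho_n\}}\frac hu\le3\eps+2\sum_{j=1}^\ell\min\left\{\mu(B\cap E_n^j),\ M_*\frac{a(B)}{a(B_n^j)}\right\}.
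\end{equation}

\emph{Step 1: the quantity $\delta_n=\sup_{Y_n}d^Nh$ stays away from zero.} For $\xi\in X_n$, let $Y^\xi=\{x\in Y_n:d(x)=|x-\xi|\}$. For large $n$ these sets cover $Y_n$, by Lemma \ref{points}. Suppose that $Y^\xi$ has positive measure, and put $\bar\rho=\sup_{Y^\xi}d\le\rho_n$. By \eqref{pointwise},
\begin{equation}\label{sqrt}
\mu(Y^\xi)\le C\int_0^{\bar\rho}\min\{\Theta(\xi,\rho),\delta_n\}\frac{d\rho}\rho\le C\sqrt{\delta_n}\int_0^{\bar\rho}\sqrt{\Theta(\xi,\rho)}\,\frac{d\rho}\rho.
\end{equation}
We show that the last integral is bounded. For $\rho\le\bar\rho$ we have $B_\rho(\xi)\subset\{d\le\rho_n\}$. Also $a(\xi,\rho)\ge k_n/2$, by \eqref{pointwise} and Lemma \ref{balls}(i).

Take $c_\eps$ as in \eqref{far}, valid for all $\ell$ bubbles. Let $I_j$ be the set of $\rho\le\bar\rho$ such that
\[
\rho\ge c_\eps(r_n^j+|\xi-x_n^j|)\qquad\text{and}\qquad\max_{\rho\le\rho'\le\bar\rho}a(\xi,\rho')\ge\eps\,a(B_n^j).
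\]
It is an interval, possibly empty. For $\rho\in I_j$ we have $a(\xi,\rho)\ge\eps\,a(B_n^j)/2$, and $B_\rho(\xi)$ is comparable in size and position to $B_{\rho/c_\eps}(x_n^j)$. By Lemma \ref{geom}(ii), $\Theta(\xi,\rho)\le C_\eps(r_n^j/\rho)^\sigma$. Since $\rho\ge c_\eps r_n^j$ on $I_j$, this interval gives a bounded contribution.

If $\rho$ lies in none of the $I_j$, then \eqref{flux} and \eqref{far} give $\Phi(\xi,\rho)\le(3+2\ell(1+M_*))\eps\le\Phi_0$. These radii form at most $\ell+1$ intervals. By Lemma \ref{geom}(i), each of them gives a bounded contribution. Summing \eqref{sqrt} over $\xi$, we get $\eps\le C_\eps\sqrt{\delta_n}$.

\emph{Step 2: there is a new bubble with defect at most $3\eps$.} Choose $y_n\in Y_n$ with $d(y_n)^Nh(y_n)\ge\delta_n/2$. Put $r_n=d(y_n)$ and $B_n=B_{r_n}(y_n)$. By \eqref{pointwise}, a subsequence of $(B_n)$ is a bubble.

This bubble is distinct from each $(B_n^j)$. Otherwise, along a subsequence, $r_n/r_n^j$ would be bounded above and below. Then $(y_n-x_n^j)/r_n^j$ would stay in a compact set away from the singular set of the $j$-th bubble. This would give $y_n\in E_n^j$, contrary to $y_n\in Z_n$.

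Take $R$ such that $B_R$ contains the singular set $S$ of the new bubble, and apply \eqref{flux} to $RB_n$. The set $\{d\le\rho_n\}$ contains $\{d\le r_n\}$, which after rescaling contains a fixed neighbourhood of $S$. So the lower limit of the left-hand side is at least the defect.

Each minimum on the right-hand side tends to zero. Indeed, suppose that the $j$-th one stays positive along a subsequence. Then $a(B_n)\ge\tau a(B_n^j)$ for some $\tau>0$, and \eqref{far} gives $r_n\ge c(r_n^j+|y_n-x_n^j|)$. Since the two bubbles are distinct, $r_n/r_n^j\to\infty$. Lemma \ref{geom}(ii) then gives $\Theta(B_n)\to0$, which is false. Hence the defect is at most $3\eps$.

\emph{Step 3: conclusion.} We carry out Steps 1 and 2 with $\eps=1/i$, for all large integers $i$. By a diagonal argument, we obtain these bubbles along a common subsequence, in such a way that any two of them are either equivalent or distinct. By Lemma \ref{regular}, their masses are at least $\Phi_0/2$. So they fall into finitely many equivalence classes, and one class occurs for infinitely many $i$. Its defect is zero, and it is distinct from all the $(B_n^j)$. This contradicts the maximality of the family, and the theorem is proved. \qed

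\section{Conclusions and final remarks}

Theorem \ref{main} shows that $\alpha^*_{s,N}$ controls the loss of compactness at all energies. For instance, let $v_n\ge0$ be critical points of $\int_\Omega\exp(\alpha_n|v|^q)$ on $\{[v]=1\}$ with bounded multipliers $\lambda_n$. If $v_n\rightharpoonup0$ and $\alpha_n\to\alpha>0$, then $\alpha=\ell^{1/(p-1)}\alpha^*_{s,N}$ for a positive integer $\ell$.

We have not proved the two theorems for arbitrary weak solutions when $p\ge2N+2$. The restriction enters only through Lemma \ref{osc}, so Theorem \ref{main} holds for large $p$ as soon as the profiles in Lemma \ref{regular} have locally bounded variation. This is the case for radially nonincreasing solutions in a ball, since their profiles are monotone functions of a radial or of a linear variable. Does every solution of \eqref{Liou} belong to $BV_\loc(\R^N)$ for large $p$?

Theorem \ref{class} determines the symmetry, the mass and the logarithmic slope of the bubbles, but not their shape. We do not know whether the solution of \eqref{Liou} is unique up to the transformations $u\mapsto u(x_0+r\,\cdot)+N\ln r$. Finally, it is natural to ask whether $\ell\ge1$ forces $u_\infty=0$ in Theorem \ref{main}. This would give compactness of the critical points away from a discrete set of exponents, and would be a first step towards an existence theory like that of \cite{DMMT}.

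\end{document}
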